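\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CN}{\mathcal N}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\CX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Exceptional times and directions]{Exceptional times and directions for the derivative martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simultaneous convergence of the derivative martingales in a Gaussian family of branching Brownian motions. Let $N(\ee)$ be the packing number of the parameter set in its canonical metric. We prove that the convergence is uniform if $\int_0^1N(\ee)\,d\ee<\infty$, and that for doubling parameter sets this condition is also necessary. Under Ornstein--Uhlenbeck dynamics, the derivative martingale diverges at a dense set of times of Hausdorff dimension $1/2$. In $\R^k$, $k\ge2$, it diverges in a dense set of directions of dimension $k-2$.
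\end{abstract}
\maketitle

\section{Introduction}

Branching Brownian motion is the basic model for the extreme values of logarithmically correlated fields. We normalize it so that each particle splits in two at rate $1/2$ and moves as a Brownian motion with unit drift. Let $\CN_t$ be the set of particles at time $t$, let $V_u(t)$ be their positions, and consider the martingales
\[
W_t=\sum_{u\in\CN_t}e^{-V_u(t)},\qquad D_t=\sum_{u\in\CN_t}V_u(t)e^{-V_u(t)}.
\]
The second is the \emph{derivative martingale}. Lalley and Sellke \cite{LS} proved that almost surely
\begin{equation}\label{eq:LS}
W_t\to0,\qquad D_t\to D_\infty\in(0,\infty),
\end{equation}
and that $\log D_\infty$ is the random shift in the limit law of the extremal particle. The same construction defines critical Gaussian multiplicative chaos \cite{DRSV}.

When uncountably many copies of the process are coupled, the null sets in \eqref{eq:LS} may add up. For additive martingales at subcritical parameters, Biggins \cite{Big} excluded this by proving locally uniform convergence. Here we consider the critical case.

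Let $(E,d)$ be a nonempty compact metric space. Let $B(t,\theta)$ be a continuous centered Gaussian field on $[0,\infty)\times E$ with
\[
\E[B(s,\theta)B(t,\theta')]=\min(s,t)\,\rho(\theta,\theta'),\qquad \rho(\theta,\theta')=1-\tfrac12d(\theta,\theta')^2 .
\]
We keep the genealogy described above, but a position is now an element of $C(E)$. The first particle starts at $0$, and the others start where their parent split. Particles move as independent copies of $B(t,\cdot)+t$, independently of the genealogy. For $u\in\CN_t$ and $s\le t$, let $V_u(s,\cdot)$ be the position of the ancestor of $u$ at time $s$. Each $\theta\in E$ gives a branching Brownian motion, with derivative martingale $D_t(\theta)$.

\begin{question}\label{q:main}
For which $E$ does $D_t(\theta)$ almost surely converge for all $\theta\in E$ at once? When it does not, how large is the exceptional set?
\end{question}

We describe two special cases and then state our results.

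\subsection{Exceptional times}\label{s:times}
Take $E=[0,1]$ and $\rho(\theta,\theta')=e^{-|\theta-\theta'|}$. Then $\theta$ is a second time variable, in which the trajectories evolve as a stationary Ornstein--Uhlenbeck process on Wiener space. The study of which almost sure properties persist at all times of such a dynamics goes back to Fukushima \cite{Fuk} for Brownian motion, and to Benjamini, H\"aggstr\"om, Peres and Steif \cite{BHPS} for random sequences under resampling. Question~\ref{q:main} asks this for \eqref{eq:LS}.

\subsection{Exceptional directions}\label{s:dir}
Take $E$ to be the unit sphere of $\R^k$ and $B(t,\theta)=\langle X_t,\theta\rangle$, where $X$ is Brownian motion in $\R^k$. Then $d$ is the Euclidean distance, and the $D_t(\theta)$ are the directional derivative martingales of branching Brownian motion in $\R^k$. Their limits govern its extremal process \cite{BKLMZ}. The closest earlier result to ours is due to Stasi\'nski, Berestycki and Mallein \cite{SBM}, who proved almost sure convergence on a random set of directions of full Lebesgue measure. Mallein \cite{Mal} had shown that
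\begin{equation}\label{eq:Mal}
\min_{u,\theta}V_u(t,\theta)=\frac{4-k}{2}\log t+O_{\P}(1).
\end{equation}
Thus for $k\ge5$ the sums $D_t(\theta)$ contain very large negative terms for some $\theta$ depending on $t$. For $k=2,3$ the estimate \eqref{eq:Mal} reveals no such obstruction.

\subsection{Main results: an entropy threshold}
For $A\subset E$, let $N(A,\ee)$ be the largest number of points of $A$ with mutual distances greater than $\ee$, and put
\[
I(A):=\int_0^1N(A,\ee)\,d\ee .
\]
The functional $I$ is finitely subadditive, and $I(\overline A)=I(A)$. We call $E$ \emph{doubling} if there are $C,q$ such that $N(A,\ee)\le C(R/\ee)^q$ for every ball $A$ of radius $R\ge\ee$. This property passes to subsets and holds in both examples above.

\begin{theorem}\label{thm:conv}
Suppose that $I(E)<\infty$. Then almost surely $D_t$ converges uniformly on $E$ to a continuous and strictly positive function.
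\end{theorem}

\begin{theorem}\label{thm:div}
Suppose that $E$ is doubling and $I(E)=\infty$. Let $E_0\subset E$ be countable and dense. Then almost surely
\[
\inf_{t,u,\theta}V_u(t,\theta)=-\infty,\qquad \sup_{t,\theta}|D_t(\theta)|=\infty,\qquad \sup_{\theta\in E_0}D_\infty(\theta)=\infty .
\]
In particular the convergence is not uniform, and $D_\infty$ has no bounded modification.
\end{theorem}

Let $\CX$ be the random set of $\theta$ for which $D_t(\theta)$ does not converge to a limit in $(0,\infty)$. It contains
\[
\CX^*:=\Big\{\theta:\ \limsup_{t\to\infty}|D_t(\theta)|=\infty,\quad \liminf_{t\to\infty}\min_{u\in\CN_t}V_u(t,\theta)=-\infty\Big\}.
\]

\begin{corollary}\label{cor:point}
Let $E$ be doubling. If $E$ is a countable union of sets $A$ with $I(A)<\infty$, then $\CX=\emptyset$ almost surely. Otherwise $\CX^*\ne\emptyset$ almost surely. If $I(O)=\infty$ for every nonempty open $O\subset E$, then $\CX^*$ is almost surely a dense $G_\delta$ set.
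\end{corollary}

\begin{theorem}\label{thm:dim}
Let $E=[0,1]^m$ and $d(\theta,\theta')\asymp|\theta-\theta'|^H$, where $m\ge1$ and $0<H\le1$. Then almost surely $\CX^*$ is dense and
\[
\dim\CX=\dim\CX^*=m-H,
\]
where $\dim$ denotes Euclidean Hausdorff dimension.
\end{theorem}

In \S\ref{s:times} we have $m=1$ and $H=1/2$. So \emph{exceptional times exist and form a set of dimension $1/2$}. The sphere in \S\ref{s:dir} is a finite union of bi-Lipschitz images of $[0,1]^{k-1}$. So \emph{exceptional directions exist for every $k\ge2$ and form a set of dimension $k-2$}. In the plane the integral $I(E)$ diverges only logarithmically, and the exact threshold is needed to decide this case. We are not aware of an earlier answer to Question~\ref{q:main} in either example.

Let us explain where the threshold comes from. Kill particles at a fixed barrier, as in the classical one-dimensional arguments \cite{Bra,Kyp}. By Girsanov's theorem and the ballot estimate, for a given $\theta$ the expected number of survivors within distance $1$ of the barrier at time $n$ is of order $n^{-3/2}$. At that time two parameters behave differently once their distance exceeds $n^{-1/2}$. The expected number of distinct returns to the barrier should therefore be about
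\[
\sum_{n\ge1}n^{-3/2}N(E,n^{-1/2})\asymp I(E).
\]
For Theorem~\ref{thm:div} we show by a second moment calculation that the returns do occur. It is run over many times at once, as in Roberts' proof \cite{Rob} of the almost sure fluctuations found by Hu and Shi \cite{HS}.

Theorem~\ref{thm:conv} needs a further step. Chaining in $L^2$, in the manner of Pisier \cite{Pis}, shows that the suprema over $\theta$ of the increments of $D_t(\theta)$ on the blocks $[4^j,4^{j+1}]$ are square summable in $j$. This is not enough for convergence. We prove in addition that no single $\theta$ has large increments in two distant late blocks. The increments at each $\theta$ are then summable, uniformly in $\theta$.

The passage to Corollary~\ref{cor:point} and Theorem~\ref{thm:dim}, by Baire category and fractal percolation, follows Khoshnevisan, Peres and Xiao \cite{KPX}. An entropy test with countable decompositions appears for dynamical random walks in \cite{KLM}.

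\subsection*{Organization}
Section~\ref{s:conv} reduces Theorem~\ref{thm:conv} to two propositions. These are proved in Sections~\ref{s:barrier} and~\ref{s:trunc}, using estimates collected in Section~\ref{s:prep}. Theorem~\ref{thm:div} is proved in Sections~\ref{s:div} and~\ref{s:second}, and its consequences in Section~\ref{s:dim}. Section~\ref{s:end} lists what remains open.

\section{Proof of Theorem~\ref{thm:conv}}\label{s:conv}

Let $(\CF_t)$ be the natural filtration of the whole $C(E)$-valued process. Fix $x\ge1$ and write $U_u=x+V_u$. We say that $u\in\CN_t$ \emph{survives at $\theta$} if $U_u(s,\theta)>0$ for all $s\le t$. We call $u$ \emph{admissible} if it survives at every $\theta\in E$. Let $\CG_x$ be the event that all particles at all times are admissible.

\begin{proposition}\label{prop:barrier}
If $I(E)<\infty$, then $\P(\CG_x)\to1$ as $x\to\infty$.
\end{proposition}

Write $v\succeq u$ if $v$ is $u$ or a descendant of $u$. Set $\widetilde D_0=0$, and for integers $n\ge0$ and $n\le t\le n+1$ define
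\begin{equation}\label{eq:trunc}
\widetilde D_t(\theta)-\widetilde D_n(\theta):=\sum_{\substack{u\in\CN_n\\ \text{admissible}}}\Big(\sum_{\substack{v\in\CN_t\\ v\succeq u}}V_v(t,\theta)e^{-V_v(t,\theta)}-V_u(n,\theta)e^{-V_u(n,\theta)}\Big).
\end{equation}
Given $\CF_n$, the terms of the outer sum are independent centered martingales in $t$. So $\widetilde D_t(\theta)$ is a martingale. It is continuous in $\theta$, locally uniformly in $t$, because admissibility does not depend on $\theta$.

\begin{proposition}\label{prop:trunc}
If $I(E)<\infty$, then for each $x\ge1$, almost surely $\widetilde D_t$ converges uniformly on $E$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:conv} assuming Propositions~\ref{prop:barrier} and~\ref{prop:trunc}]
On $\CG_x$ we have $\widetilde D_t=D_t$. Letting $x\to\infty$, we see that almost surely $D_t$ converges uniformly to a continuous function $D_\infty$.

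For fixed $\theta$ and $n$, applying \eqref{eq:LS} to the subtrees gives almost surely
\begin{equation}\label{eq:branch}
D_\infty(\theta)=\sum_{u\in\CN_n}e^{-V_u(n,\theta)}D^u_\infty(\theta),
\end{equation}
where, given $\CF_n$, the $D^u_\infty$ are independent copies of $D_\infty$. By continuity, \eqref{eq:branch} and the inequalities $D^u_\infty(\theta)\ge0$ hold for all $\theta$ at once. By \eqref{eq:LS} and continuity, each point has a neighborhood $O$ with $\P(\inf_OD_\infty>0)\ge1/2$. By \eqref{eq:branch}, the probability that $D_\infty$ vanishes somewhere in $O$ is at most $\E[2^{-|\CN_n|}]$, which tends to $0$. Finitely many such neighborhoods cover $E$.
\end{proof}

\section{Probabilistic preliminaries}\label{s:prep}

In this section implied constants are absolute.

\subsection{Girsanov's theorem and the ballot estimate}
We have $\E|\CN_t|=e^{t/2}$. Hence the expected sum over $\CN_t$ of a path functional is $e^{t/2}$ times its expectation for the single path $V(s,\theta)=B(s,\theta)+s$. Removing the drift by Girsanov's theorem and using the reflection principle, we obtain the following standard formula.

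\begin{lemma}\label{lem:ballot}
For $z,t>0$, $\theta\in E$ and measurable $f\ge0$,
\[
\E\sum_{u\in\CN_t}f(z+V_u(t,\theta))\,\one\Big\{z+\min_{s\le t}V_u(s,\theta)>0\Big\}=\int_0^\infty f(y)e^{y-z}p_t(z,y)\,dy,
\]
where
\[
p_t(z,y)=\frac{e^{-(y-z)^2/(2t)}}{\sqrt{2\pi t}}\big(1-e^{-2yz/t}\big)\le yz\,t^{-3/2}.
\]
Moreover $\int_0^\infty p_t(z,y)\,dy\le1$ and $\int_0^\infty y\,p_t(z,y)\,dy=z$.
\end{lemma}

To compare two parameters, put $\ee=d(\theta,\theta')$ and $\rho=1-\ee^2/2$. Along a single path,
\begin{equation}\label{eq:two}
V(s,\theta')=\rho V(s,\theta)+(1-\rho)s+\sqrt{1-\rho^2}\,B'(s),
\end{equation}
where $B'$ is a standard Brownian motion independent of $V(\cdot,\theta)$. Note that $\sqrt{1-\rho^2}\le\ee$.

\subsection{Mean square estimates}
Let $u\in\CN_n$, and let $\psi_v$ be a fixed functional of the path of $v$. With $v$ running over the particles of $\CN_{n+1}$ such that $v\succeq u$, we have
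\begin{equation}\label{eq:CS}
\E\Big[\Big(\sum_v\psi_v\Big)^2\,\Big|\,\CF_n\Big]\ll\E\Big[\sum_v\psi_v^2\,\Big|\,\CF_n\Big].
\end{equation}
This follows from the Cauchy--Schwarz inequality. Indeed, the conditional law of each $\psi_v$ does not depend on the genealogy after time $n$, and the number of terms has a finite second moment.

Put
\[
g(y):=(1+y)^2e^{-2y},\qquad Y_n(\theta):=\sum_{\substack{u\in\CN_n\\ \text{survives at }\theta}}U_u(n,\theta)e^{-U_u(n,\theta)} .
\]
By Lemma~\ref{lem:ballot}, $Y_n(\theta)$ is a martingale with mean $xe^{-x}$. By \eqref{eq:CS}, a particle at height $y$ contributes $O(g(y))$ to the conditional variance of $Y_{n+1}(\theta)$. Lemma~\ref{lem:ballot} then gives $\E(Y_{n+1}-Y_n)^2\ll n^{-3/2}$ for $n\ge1$, and also $\E Y_1^2\ll1$. So $\E Y_n^2\ll1$, and for every event $A$,
\begin{equation}\label{eq:kappa}
\E[\one_AY_n(\theta)]^{1/2}\ll\kappa(A):=\min\big\{(xe^{-x})^{1/2},\ \P(A)^{1/4}\big\}.
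\end{equation}

Let $\sum^{(n)}_v$ denote a sum over those $v\in\CN_{n+1}$ whose ancestor at time $n$ is admissible.

\begin{lemma}\label{lem:ms}
Let $\phi\in C^1(\R)$ satisfy $|\phi(y)|,|\phi'(y)|\le(1+|y|)e^{-y}$. Let $n\ge1$ and $0\le r\le n/2$ be integers, and let $A\in\CF_r$. Suppose that $\ee=d(\theta,\theta')\le\min(1/8,2/\sqrt n)$. Then
\begin{align*}
\E\Big[\one_A\sum\nolimits^{(n)}_v\sup_{n\le s\le n+1}\phi(U_v(s,\theta))^2\Big]&\ll\kappa(A)\,n^{-3/2},\\
\E\Big[\one_A\sum\nolimits^{(n)}_v\sup_{n\le s\le n+1}\big|\phi(U_v(s,\theta'))-\phi(U_v(s,\theta))\big|^2\Big]&\ll\kappa(A)\,\ee^2n^{-1/2}.
\end{align*}
\end{lemma}

\begin{proof}
For each $v$ in the sum put $y=U_v(n,\theta)>0$ and
\[
M=\sup_{n\le s\le n+1}|U_v(s,\theta)-y|,\qquad Z=\sup_{n\le s\le n+1}|U_v(s,\theta')-U_v(s,\theta)|.
\]
If $|w-y|\le R$, then $(1+|w|)e^{-w}\le(1+y)e^{-y}e^{2R}$. So the two suprema in the lemma are at most $g(y)\Lambda$ and $n\ee^2g(y)\Lambda$ respectively, where
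\[
\Lambda:=e^{4(M+Z)}\Big(1+\frac{Z^2}{n\ee^2}\Big),
\]
and the fraction is read as $0$ if $\ee=0$. By the Cauchy--Schwarz inequality it is enough to prove
\begin{equation}\label{eq:twobounds}
\E\Big[\one_A\sum\nolimits^{(n)}_vg(y)\Big]\ll\kappa(A)^2n^{-3/2},\qquad \E\sum\nolimits^{(n)}_vg(y)\Lambda^2\ll n^{-3/2}.
\end{equation}
In both sums we weaken admissibility to survival at $\theta$ up to time $n$.

For the first bound, condition on $\CF_r$ and apply Lemma~\ref{lem:ballot} to each subtree. Since $\int_0^\infty yg(y)e^y\,dy<\infty$, the expectation is $\ll(n-r)^{-3/2}\E[\one_AY_r(\theta)]$. Now use \eqref{eq:kappa}.

For the second bound, consider a single path. For $n\le s\le n+1$ we have $|V(s,\theta)|\le x+y+M$. Also $\ee^2(n+1)/2\le2\ee\sqrt n$. So \eqref{eq:two} gives
\[
Z\le\frac{\ee^2}{2}(x+y+M)+\ee\sqrt n\,G,\qquad G:=2+n^{-1/2}\sup_{s\le n+1}|B'(s)|.
\]
In particular
\[
Z\le\frac{x+y+M}{128}+2G,\qquad Z\le\ee\sqrt n\,(x+y+M+G).
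\]
The pair $(M,G)$ is independent of $(V(s,\theta))_{s\le n}$ and has Gaussian tails, uniformly in $n$. Hence the conditional expectation of $\Lambda^2$ given $(V(s,\theta))_{s\le n}$ is
\[
\ll(1+x+y)^4e^{(x+y)/16}\ll e^{(x+y)/8}.
\]
By Lemma~\ref{lem:ballot}, the second expectation in \eqref{eq:twobounds} is
\[
\ll n^{-3/2}\,xe^{-7x/8}\int_0^\infty yg(y)e^{9y/8}\,dy\ll n^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Chaining}
For $l\ge0$ choose a set $\CE_l\subset E$ of $N(E,2^{-l})$ points with mutual distances greater than $2^{-l}$. Every point of $E$ lies within $2^{-l}$ of $\CE_l$. By monotonicity of $N(E,\cdot)$,
\begin{equation}\label{eq:dyadic}
I(E)<\infty\iff\sum_l2^{-l}|\CE_l|<\infty .
\end{equation}
We regard the sets $\CE_l$ as disjoint levels of a forest, by giving each $b\in\CE_{l+1}$ a parent $\pi b\in\CE_l$ with $d(b,\pi b)\le2^{-l}$. For $a\in\CE_l$ and $k\ge l$, let $\CE_k(a)$ be the set of descendants of $a$ in $\CE_k$, with $\CE_l(a)=\{a\}$. Let $\CC(a)\subset E$ be the set of limits of infinite lines of descent from $a$.

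For each $l$ the cells $\CC(a)$, $a\in\CE_l$, cover $E$. To see this, take $\theta\in E$ and a point of $\CE_K$ within $2^{-K}$ of it. Its ancestor in $\CE_k$ is within $2^{1-k}$ of $\theta$. A diagonal argument as $K\to\infty$ produces a line of descent converging to $\theta$.

For $a\in\CE_l$ define the weight
\[
w(a):=2^{-l}\sum_{k\ge l}2^{-3(k-l)/2}|\CE_k(a)|\ge2^{-l}.
\]
If $I(E)<\infty$, then
\begin{equation}\label{eq:w}
\sum_l\sum_{a\in\CE_l}w(a)=\sum_k2^{-k}|\CE_k|\sum_{l\le k}2^{-(k-l)/2}<\infty .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\Delta$ be a random continuous map from $E$ to a normed space, which may itself be random. Let $A$ be an event and $j\ge0$ an integer. Suppose that for all $\theta,\theta'$ with $d(\theta,\theta')\le2^{-j}$,
\begin{equation}\label{eq:hyp}
\E[\one_A\|\Delta(\theta)\|^2]\le\lambda2^{-j},\qquad\E[\one_A\|\Delta(\theta)-\Delta(\theta')\|^2]\le\lambda2^jd(\theta,\theta')^2 .
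\end{equation}
Then for $l\ge j$ and $a\in\CE_l$,
\[
\E\Big[\one_A\sup_{\theta\in\CC(a)}\|\Delta(\theta)\|^2\Big]\ll\lambda\big(2^{-j}+2^{j-l}w(a)\big).
\]
For $l=j$ the right side is $\ll\lambda w(a)$.
\end{lemma}

\begin{proof}
Telescope along a line of descent and apply the Cauchy--Schwarz inequality with weights $2^{(k-l)/2}$. This gives
\[
\sup_{\CC(a)}\|\Delta\|^2\ll\|\Delta(a)\|^2+\sum_{k>l}2^{(k-l)/2}\sum_{b\in\CE_k(a)}\|\Delta(b)-\Delta(\pi b)\|^2 ,
\]
where the supremum over an empty cell is $0$. Here $d(b,\pi b)\le2^{1-k}\le2^{-j}$, so \eqref{eq:hyp} applies. Finally $2^{(k-l)/2}\,2^j\,4^{-k}=2^{j-l}\,2^{-l}\,2^{-3(k-l)/2}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:barrier}}\label{s:barrier}

Up to time $64$ there are finitely many particles, and their paths are continuous on $[0,64]\times E$. So the probability that all of $\CN_{64}$ is admissible tends to $1$ as $x\to\infty$.

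For $j\ge3$, let $\Gamma_j(\theta)$ be the family of numbers $e^{-U_v(s,\theta)}$. It is indexed by integers $4^j\le n<4^{j+1}$, particles $v$ occurring in $\sum^{(n)}_v$, and times $s\in[n,n+1]$. We use the norm given by
\[
\|\Gamma_j(\theta)\|^2=\sum_{4^j\le n<4^{j+1}}\sum\nolimits^{(n)}_v\sup_{n\le s\le n+1}e^{-2U_v(s,\theta)} .
\]
For these $n$ we have $2^{-j}\le\min(1/8,2/\sqrt n)$. Summing Lemma~\ref{lem:ms} over $n$, with $\phi(y)=e^{-y}$ and $A$ the whole space, shows that $\Gamma_j$ satisfies \eqref{eq:hyp} with $\lambda\ll(xe^{-x})^{1/2}$.

Suppose that all of $\CN_{64}$ is admissible but $\CG_x$ fails. Let $n\ge64$ be the last integer at which all particles are admissible. Then $U_v(s,\theta)\le0$ for some $v\in\CN_{n+1}$, $s\in[n,n+1]$ and $\theta\in E$. Hence $\|\Gamma_j(\theta)\|\ge1$ for some $j\ge3$. By Markov's inequality and Lemma~\ref{lem:chain}, this has probability at most
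\[
\sum_{j\ge3}\sum_{a\in\CE_j}\E\sup_{\CC(a)}\|\Gamma_j\|^2\ll(xe^{-x})^{1/2}\sum_j\sum_{a\in\CE_j}w(a).
\]
By \eqref{eq:w} this tends to $0$ as $x\to\infty$.\qed

\section{Proof of Proposition~\ref{prop:trunc}}\label{s:trunc}

Here implied constants may depend on $x$ and $E$. For $j\ge3$, let $\Delta_j(\theta)$ be the function
\[
t\mapsto\widetilde D_t(\theta)-\widetilde D_{4^j}(\theta),\qquad 4^j\le t\le4^{j+1},
\]
measured in the supremum norm. For $l\ge j$ and $a\in\CE_l$ put
\[
X_j(a):=\sup_{\theta\in\CC(a)}\|\Delta_j(\theta)\|.
\]
This variable is $\CF_{4^{j+1}}$-measurable.

\subsection{One block}
Let $A\in\CF_{4^{j-1}}$. We claim that $\Delta_j$ satisfies \eqref{eq:hyp} with $\lambda\ll\P(A)^{1/4}$.

The function $\phi(y)=(y-x)e^{-y}/(1+x)$ meets the condition of Lemma~\ref{lem:ms}, and $V_ve^{-V_v}=(1+x)e^x\phi(U_v)$. Use Doob's inequality and the orthogonality of martingale increments. Then use the conditional independence of the terms in \eqref{eq:trunc}, and bound the variance of each by \eqref{eq:CS}. We get
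\begin{align*}
\E[\one_A\|\Delta_j(\theta)\|^2]&\le4\sum_{4^j\le n<4^{j+1}}\E\big[\one_A(\widetilde D_{n+1}(\theta)-\widetilde D_n(\theta))^2\big]\\
&\ll\sum_{4^j\le n<4^{j+1}}\E\Big[\one_A\sum\nolimits^{(n)}_v\phi(U_v(n+1,\theta))^2\Big]\ll\P(A)^{1/4}2^{-j}.
\end{align*}
The same steps apply to the martingale $\widetilde D_t(\theta')-\widetilde D_t(\theta)$. The second estimate of Lemma~\ref{lem:ms} then gives the bound $\ll\P(A)^{1/4}2^jd(\theta,\theta')^2$. This proves the claim.

The weights $w(a)$ are bounded by \eqref{eq:w}. So for $a\in\CE_l$, Lemma~\ref{lem:chain} yields
\begin{align}
\E X_j(a)^2&\ll2^{-j}+2^{j-l}&&(3\le j\le l),\label{eq:early}\\
\E[\one_AX_l(a)^2]&\ll w(a)\,\P(A)^{1/4}&&(A\in\CF_{4^{l-1}}).\label{eq:late}
\end{align}
By \eqref{eq:late} and \eqref{eq:w}, the sum $\sum_{l\ge3}\sum_{a\in\CE_l}X_l(a)^2$ has finite mean. Therefore almost surely
\begin{equation}\label{eq:null}
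\sup_{\theta\in E}\|\Delta_l(\theta)\|\to0\qquad(l\to\infty).
\end{equation}

\subsection{Two distant blocks}
For $i\ge1$, let $\mathcal B_i$ be the event that
\[
X_j(a)>2^{-i}\quad\text{and}\quad X_l(a)>2^{-i}
\]
for some $j,l$ with $20i\le j\le l-20i$ and some $a\in\CE_l$.

Fix such $j,l,a$. The event $A=\{X_j(a)>2^{-i}\}$ belongs to $\CF_{4^{l-1}}$, and \eqref{eq:early} gives $\P(A)\ll4^i(2^{-j}+2^{j-l})$. By \eqref{eq:late},
\[
\P\big(A\cap\{X_l(a)>2^{-i}\}\big)\ll4^iw(a)\P(A)^{1/4}\ll2^{5i/2}w(a)\big(2^{-j/4}+2^{(j-l)/4}\big).
\]
The sum over $j$ is $\ll2^{-5i/2}w(a)$. Summing over $l$ and $a$ by \eqref{eq:w}, we find $\P(\mathcal B_i)\ll2^{-5i/2}$. So almost surely there is an $i_0$ such that no $\mathcal B_i$ with $i\ge i_0$ occurs.

Let $i\ge i_0$ and $\theta\in E$. Since the cells of each level cover $E$, any two indices $j\ge20i$ with $\|\Delta_j(\theta)\|>2^{-i}$ differ by less than $20i$. Hence
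\[
\#\{j\ge3:\ \|\Delta_j(\theta)\|>2^{-i}\}\le40i .
\]
Given $i_1\ge i_0$, use \eqref{eq:null} to choose $j_1$ such that $\|\Delta_j(\theta)\|\le2^{-i_1}$ for all $j\ge j_1$ and all $\theta$. Grouping the terms with $2^{-i}<\|\Delta_j(\theta)\|\le2^{1-i}$, we obtain
\[
\sup_{\theta\in E}\ \sup_{t\ge4^{j_1}}|\widetilde D_t(\theta)-\widetilde D_{4^{j_1}}(\theta)|\le\sup_{\theta\in E}\sum_{j\ge j_1}\|\Delta_j(\theta)\|\le\sum_{i>i_1}80i\,2^{-i}.
\]
The right side tends to $0$ as $i_1\to\infty$, so $\widetilde D_t$ is uniformly Cauchy.\qed

\section{Proof of Theorem~\ref{thm:div}}\label{s:div}

For integers $n\ge0$ put
\[
\mu_n:=\min_{u\in\CN_n}\min_{\theta\in E}V_u(n,\theta).
\]

\begin{proposition}\label{prop:return}
If $E$ is doubling and $I(E)=\infty$, there is a $c>0$ such that for every $n_0$,
\[
\P(\mu_n\le0\text{ for some }n\ge n_0)\ge c .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:div} assuming Proposition~\ref{prop:return}]
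With probability at least $c$, we have $\mu_n\le0$ infinitely often. On $\{\mu_n\le0\}$, following one descendant of a minimizing particle shows that
\[
\P(\mu_{n+1}\le-L\mid\CF_n)\ge\P(\xi+1\le-L)>0,
\]
where $\xi$ is a standard normal variable. By the conditional Borel--Cantelli lemma,
\[
p:=\P\big(\inf_n\mu_n>-\infty\big)\le1-c .
\]
Each function $V_u(k,\cdot)$ is bounded. So the event defining $p$ holds exactly when it holds for every recentered subtree rooted in $\CN_k$. Thus $p=\E[p^{|\CN_k|}]$ for all $k$, and letting $k\to\infty$ gives $p=0$. This proves the first assertion.

Now let $L>1$, and let $\tau$ be the first integer with $\mu_\tau<-L$. By continuity we may choose $u\in\CN_\tau$ and $\theta\in E_0$, measurably with respect to $\CF_\tau$, such that $y:=-V_u(\tau,\theta)>L$. Separating the descendants of $u$, we have
\[
D_{\tau+1}(\theta)=-ye^y\,(W'-D'/y)+R .
\]
Given $\CF_\tau$, the pair $(W',D')$ has the law of $(W_1,D_1)$ and is independent of $R$. Consequently
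\[
\P(|D_{\tau+1}(\theta)|\le L)\le\P(|D_1|>\sqrt L)+\sup_{z\in\R}\P\big(|W_1-z|\le e^{-L}+L^{-1/2}\big).
\]
The law of $W_1$ has no atoms, because given the genealogy the motion of the first particle contributes an independent lognormal factor. So the right side tends to $0$ as $L\to\infty$, which proves the second assertion.

Finally, \eqref{eq:LS} and \eqref{eq:branch} hold almost surely for all $n$ and all points of $E_0$. Hence $D_\infty(\theta)\ge e^LD^u_\infty(\theta)$, where $D^u_\infty(\theta)$ has the law of the positive variable $D_\infty$ in \eqref{eq:LS}. Letting $L\to\infty$ proves the third assertion.
\end{proof}

\section{Proof of Proposition~\ref{prop:return}}\label{s:second}

Since $I$ is finitely subadditive, we may replace $E$ by a closed subset of diameter at most $1$. Then $\rho\ge1/2$. We take $x=1$ and $n_0\ge1$. Implied constants depend only on the doubling constants.

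Consider the pairs $(n,\theta)$ with $n\ge n_0$ and $\theta\in\CE_j$, where $j$ is defined by $4^j\le n<4^{j+1}$. By \eqref{eq:dyadic}, the sum of $n^{-3/2}$ over these pairs diverges. Choose a finite set $\mathcal S$ of them with
\begin{equation}\label{eq:S}
1\le\sum_{(n,\theta)\in\mathcal S}n^{-3/2}\le2 .
\end{equation}
Let $K(n,\theta)$ count the $u\in\CN_n$ that survive at $\theta$ and have $U_u(n,\theta)\le1$. Put $K=\sum_{\mathcal S}K(n,\theta)$. If $K>0$, then $\mu_n\le0$ for some $n\ge n_0$.

By Lemma~\ref{lem:ballot}, $\E K(n,\theta)\asymp n^{-3/2}$, so $\E K\asymp1$. Since $\P(K>0)\ge(\E K)^2/\E K^2$, it remains to prove that $\E K^2\ll1$.

\subsection{The correlation of two counts}
Put $h_0=\one_{(0,1]}$ and $h_t(z)=\int_0^1e^{y-z}p_t(z,y)\,dy$ for $t>0$. By Lemma~\ref{lem:ballot},
\begin{equation}\label{eq:h}
h_t(z)\ll(1+z)e^{-z}(1+t)^{-3/2}\qquad(z>0,\ t\ge0).
\end{equation}
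Take $(n,\theta),(n',\theta')\in\mathcal S$ with $n\le n'$, and let $\ee=d(\theta,\theta')$. Let $\sum^*_{u\in\CN_s}$ run over the particles that survive at both $\theta$ and $\theta'$. In such a sum write $z=U_u(s,\theta)$ and $z'=U_u(s,\theta')$.

In a pair of counted particles, either the first is an ancestor of the second (possibly equal to it), or their lines split at some time $s<n$. Splits occur at rate $1/2$, and the two children can be assigned in two ways. Hence
\begin{equation}\label{eq:pair}
\begin{split}
\E[K(n,\theta)K(n',\theta')]={}&\E\sum\nolimits^*_{u\in\CN_n}h_0(z)h_{n'-n}(z')\\
&+\int_0^n\E\sum\nolimits^*_{u\in\CN_s}h_{n-s}(z)h_{n'-s}(z')\,ds .
\end{split}
\end{equation}
We claim that
\begin{equation}\label{eq:Q}
\E\sum\nolimits^*_{u\in\CN_s}(1+z)e^{-z}(1+z')e^{-z'}\ll(1+s)^{-3/2}e^{-s\ee^2/8}.
\end{equation}
As $z'>0$, we have $(1+z')e^{-z'}\ll e^{-z'/2}$. After using this bound we drop the condition of survival at $\theta'$. By \eqref{eq:two}, along a single path
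\[
z'=\rho z+(1-\rho)(s+1)+\sqrt{1-\rho^2}\,B'(s).
\]
So the conditional expectation of $e^{-z'/2}$ given $V(\cdot,\theta)$ is
\[
\exp\Big(-\frac{\rho z}{2}-\frac{(1-\rho)(s+1)}{2}+\frac{(1-\rho^2)s}{8}\Big)\le e^{-z/4}e^{-(1-\rho)s/4}=e^{-z/4}e^{-s\ee^2/8}.
\]
Now \eqref{eq:Q} follows from Lemma~\ref{lem:ballot}, since
\[
\int_0^\infty(1+z)e^{-z/4}p_s(1,z)\,dz\ll(1+s)^{-3/2}.
\]
Insert \eqref{eq:h} and \eqref{eq:Q} into \eqref{eq:pair}, and cut the integral into unit intervals. This gives
\begin{equation}\label{eq:corr}
\E[K(n,\theta)K(n',\theta')]\ll\sum_{k=0}^n\frac{1}{(1+k)^{3/2}(1+n-k)^{3/2}}\cdot\frac{e^{-k\,d(\theta,\theta')^2/8}}{(1+n'-k)^{3/2}} .
\end{equation}

\subsection{Summing the correlations}
Fix $(n,\theta)$ and $k\le n$. We show that the last fraction in \eqref{eq:corr} has a bounded sum over the $(n',\theta')\in\mathcal S$ with $n'\ge n$.

The terms with $n'\ge2k$ are $\ll(n')^{-3/2}$, so their sum is bounded by \eqref{eq:S}.

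If $k\le n'<2k$, then $\theta'\in\CE_j$ with $k/4<4^j<2k$. This leaves at most two values of $j$. The sum of $(1+n'-k)^{-3/2}$ over $n'\ge k$ is bounded, and the doubling property gives
\[
\sum_{\theta'\in\CE_j}e^{-k\,d(\theta,\theta')^2/8}\le\sum_{\theta'\in\CE_j}e^{-4^jd(\theta,\theta')^2/16}\ll\sum_{l\ge1}l^qe^{-(l-1)^2/16}\ll1 .
\]

Combining the two cases with \eqref{eq:S}, we conclude that
\[
\E K^2\ll\sum_{(n,\theta)\in\mathcal S}\sum_{k=0}^n\frac{1}{(1+k)^{3/2}(1+n-k)^{3/2}}\ll\sum_{(n,\theta)\in\mathcal S}n^{-3/2}\ll1 .
\]
This proves Proposition~\ref{prop:return}.\qed

\section{Proofs of Corollary~\ref{cor:point} and Theorem~\ref{thm:dim}}\label{s:dim}

\subsection{Proof of Corollary~\ref{cor:point}}
Call a set \emph{small} if it is a countable union of sets with finite $I$. If $E$ is small, apply Theorem~\ref{thm:conv} to the closures of these sets. It gives $\CX=\emptyset$ almost surely.

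Next suppose that $I(O)=\infty$ for every nonempty open $O$. For each integer $L$ the sets
\[
\Big\{\theta:\sup_t|D_t(\theta)|>L\Big\},\qquad\Big\{\theta:\inf_{t,u}V_u(t,\theta)<-L\Big\}
\]
are open. Apply Theorem~\ref{thm:div} to the closure of each member of a countable base. An open set that meets $\overline O$ also meets $O$, so almost surely all the displayed sets are dense. Their intersection is $\CX^*$, because $D$ and $V$ are bounded on bounded time intervals. By Baire's theorem $\CX^*$ is a dense $G_\delta$ set.

Finally suppose only that $E$ is not small. The union $O_0$ of all small open sets is small, by the Lindel\"of property. So $F=E\setminus O_0$ is nonempty and compact. If an open set $O$ meets $F$, then $I(O\cap F)=\infty$, since otherwise $O$ would be small and contained in $O_0$. The previous paragraph therefore applies to $F$.\qed

\subsection{Proof of Theorem~\ref{thm:dim}}
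The space $E$ is doubling. Every nonempty open set $O$ has $N(O,\ee)\gg_O\ee^{-m/H}\ge\ee^{-1}$ for $\ee\le1$. So $\CX^*$ is dense by Corollary~\ref{cor:point}.

For $0<\gamma<m$, let $P_\gamma\subset[0,1]^m$ be the limit set of dyadic fractal percolation with retention probability $2^{-\gamma}$. We take it independent of the branching process. We use the following facts, due to Hawkes \cite{Haw}; see also \cite[Section 9.1]{MP}.
\begin{enumerate}
\item The set $P_\gamma$ is nonempty with positive probability, and on that event it almost surely has dimension $m-\gamma$.
\item Let $A\subset[0,1]^m$ be a Borel set. Then $\P(A\cap P_\gamma\ne\emptyset)$ is zero if $\dim A<\gamma$, and positive if $\dim A>\gamma$.
\end{enumerate}
Fact (2) is often stated for closed sets. Its first half is a covering argument valid for any set, and its second half extends to Borel sets by passing to a compact subset of dimension greater than $\gamma$. The intersection events below are projections of jointly measurable sets, so Fubini's theorem applies to them on the completed product space.

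Let $m-H<\gamma<m$. The expected number of retained cubes of side $2^{-l}$ is $2^{l(m-\gamma)}$. Hence $\E N(P_\gamma,\ee)\ll\ee^{-(m-\gamma)/H}$, and $I(P_\gamma)<\infty$ almost surely. Theorem~\ref{thm:conv} gives $\CX\cap P_\gamma=\emptyset$ almost surely. By Fubini's theorem and (2), $\dim\CX\le\gamma$ almost surely. Letting $\gamma$ decrease to $m-H$ proves the upper bound.

For the lower bound we may assume $m>H$. Let $0<\gamma<m-H$. Every nonempty relatively open subset of $P_\gamma$ contains the nonempty limit set of the percolation inside some dyadic cube. By (1), almost surely all such subsets have dimension $m-\gamma>H$. Their packing numbers in the metric $d$ then exceed $1/\ee$ for small $\ee$, so they have $I=\infty$. By Corollary~\ref{cor:point}, $\CX^*$ almost surely meets $P_\gamma$ whenever $P_\gamma\ne\emptyset$.

It follows that $\CX^*$ almost surely meets the union of an infinite sequence of independent copies of $P_\gamma$. By Fubini's theorem and (2), $\dim\CX^*\ge\gamma$ almost surely. Letting $\gamma$ increase to $m-H$ completes the proof.\qed

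\section{Concluding remarks}\label{s:end}

\subsection{General parameter sets}
Theorem~\ref{thm:conv} holds without the doubling property. In Theorem~\ref{thm:div} it was used once, to bound the sum over $\theta'\in\CE_j$ in Section~\ref{s:second}. We have not determined the exact condition when this sum is unbounded.

\begin{question}
What is the necessary and sufficient condition for uniform convergence of $D_t$ when $E$ is not doubling?
\end{question}

\subsection{Other critical models}
The threshold came from the ballot factor $n^{-3/2}$ and the decorrelation distance $n^{-1/2}$. Both have counterparts for logarithmically correlated fields and for random Euler products. Our proofs use the exact branching structure, so they do not cover these models.

\begin{question}
Does critical Gaussian multiplicative chaos, under Ornstein--Uhlenbeck dynamics of the underlying field, also have a set of exceptional times of dimension $1/2$?
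\end{question}

\begin{thebibliography}{99}

\bibitem{BHPS} I. Benjamini, O. H\"aggstr\"om, Y. Peres and J. E. Steif, \emph{Which properties of a random sequence are dynamically sensitive?}, Ann. Probab. 31 (2003).

\bibitem{BKLMZ} J. Berestycki, Y. H. Kim, E. Lubetzky, B. Mallein and O. Zeitouni, \emph{The extremal point process of branching Brownian motion in $\R^d$}, Ann. Probab. 52 (2024).

\bibitem{Big} J. D. Biggins, \emph{Uniform convergence of martingales in the branching random walk}, Ann. Probab. 20 (1992).

\bibitem{Bra} M. Bramson, \emph{Maximal displacement of branching Brownian motion}, Comm. Pure Appl. Math. 31 (1978).

\bibitem{DRSV} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, \emph{Critical Gaussian multiplicative chaos: convergence of the derivative martingale}, Ann. Probab. 42 (2014).

\bibitem{Fuk} M. Fukushima, \emph{Basic properties of Brownian motion and a capacity on the Wiener space}, J. Math. Soc. Japan 36 (1984).

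\bibitem{Haw} J. Hawkes, \emph{Trees generated by a simple branching process}, J. London Math. Soc. (2) 24 (1981).

\bibitem{HS} Y. Hu and Z. Shi, \emph{Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees}, Ann. Probab. 37 (2009).

\bibitem{KLM} D. Khoshnevisan, D. A. Levin and P. J. M\'endez-Hern\'andez, \emph{Exceptional times and invariance for dynamical random walks}, Probab. Theory Related Fields 134 (2006).

\bibitem{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao, \emph{Limsup random fractals}, Electron. J. Probab. 5 (2000).

\bibitem{Kyp} A. E. Kyprianou, \emph{Travelling wave solutions to the K-P-P equation: alternatives to Simon Harris' probabilistic analysis}, Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004).

\bibitem{LS} S. P. Lalley and T. Sellke, \emph{A conditional limit theorem for the frontier of a branching Brownian motion}, Ann. Probab. 15 (1987).

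\bibitem{Mal} B. Mallein, \emph{Maximal displacement of $d$-dimensional branching Brownian motion}, Electron. Commun. Probab. 20 (2015).

\bibitem{MP} P. M\"orters and Y. Peres, \emph{Brownian Motion}, Cambridge University Press, 2010.

\bibitem{Pis} G. Pisier, \emph{Some applications of the metric entropy condition to harmonic analysis}, in Lecture Notes in Math. 995, Springer, 1983.

\bibitem{Rob} M. I. Roberts, \emph{A simple path to asymptotics for the frontier of a branching Brownian motion}, Ann. Probab. 41 (2013).

\bibitem{SBM} R. Stasi\'nski, J. Berestycki and B. Mallein, \emph{Derivative martingale of the branching Brownian motion in dimension $d\ge1$}, Ann. Inst. H. Poincar\'e Probab. Statist. 57 (2021).

\end{thebibliography}
\end{document}
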